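\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\mc}[1]{\mathcal{#1}}
\def \Z{\mathbb{Z}}
\def \R{\mathbb{R}}
\def \C{\mathbb{C}}
\def \vphi{\varphi}
\def \eps{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}

\begin{document}

\title{Supporting Functionals and the Width of Envelopes in the Thurston Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bar-Natan proved that the \textbf{geodesic envelopes} of the Thurston
  metric have uniformly bounded \textbf{width} when the surface is a
  once-punctured torus or a four-times punctured sphere. We give a short
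  proof, which yields the optimal bound $\log 3$. We view a hyperbolic
  punctured torus as a norm on the plane, following McShane and Rivin,
  and observe that two points at the same time in an envelope give norms
  with a common \textbf{supporting functional}. The bound then follows
  from the fact that twisting translates supporting functionals.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $S$ be one of the surfaces $S_{1,1}$ and $S_{0,4}$, and equip its
Teichm\"{u}ller space $\mc{T}(S)$ with the Thurston metric $d_{Th}$. In
this paper we give an elementary proof of the main theorem of
\cite{Bar23}, which says that geodesics in $\mc{T}(S)$ with common
endpoints are uniformly close, and we find the best constant in it.

Thurston \cite{Thu86} showed that there is a geodesic from any $X$ to any
$Y$, and that there may be many. Their union is the \textit{envelope} from
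$X$ to $Y$. Its \textit{width} $w(X,Y)$ is the supremum of the distance
between two of these geodesics at equal times. Dumas, Lenzhen, Rafi and
Tao \cite{DLRT20} showed that an envelope in $\mc{T}(S_{1,1})$ is a
segment or a quadrilateral, and Pan and Wolf \cite{PW24} described
envelopes for closed surfaces. Bar-Natan \cite[Theorem 3]{Bar23} proved
that $w$ is bounded for $S_{1,1}$ and $S_{0,4}$, by an unspecified
constant. His proof, the only earlier one we know of, identifies the
extremal directions of an envelope with stretch paths and computes the
twisting along these from shearing co-ordinates. It then treats short and
long curves separately, using the coarse estimates of \cite{LRT15}.

We work instead with the norm $\|\cdot\|_Z$ of McShane and Rivin
\cite{MR95a}, which extends the lengths of simple closed geodesics on
$Z\in\mc{T}(S_{1,1})$ to the plane $H_1(S_{1,1},\R)$. A linear functional
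$\vphi$ \textit{supports $Z$ at} a vector $\lambda\neq0$ if
$|\vphi|\le\|\cdot\|_Z$ and $\vphi(\lambda)=\|\lambda\|_Z$. Our one
estimate for the distance between two surfaces is:

\begin{Proposition} \label{prop:comparison}
  Let $Z,Z'\in\mc{T}(S_{1,1})$, and let $\alpha$ be a primitive integral
  class with $\|\alpha\|_Z=\|\alpha\|_{Z'}$. For every $\vphi$ supporting
  $Z'$ at $\alpha$, there is a $\psi$ supporting $Z$ at $\alpha$ such that
  \begin{align*}
    \|v\|_{Z'} \le \|v\|_Z + |\vphi(v)-\psi(v)|
    \qquad\text{for all } v\in H_1(S_{1,1},\R).
  \end{align*}
\end{Proposition}

If $\vphi$ also supports $Z$, the right-hand side is at most $3\|v\|_Z$.
Two points at the same time in an envelope always have a common supporting
functional, because each inherits one from the endpoint $Y$. Together with
a limiting argument for irrational directions, this gives:

\begin{Theorem} \label{thm:width}
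  If $S=S_{1,1}$ or $S=S_{0,4}$, then $w(X,Y)\le\log3$ for all
  $X,Y\in\mc{T}(S)$.
\end{Theorem}

The proof uses no laminations, stretch maps or coarse estimates, and it
does not rely on the description of envelopes in \cite{DLRT20}. Stretch
paths appear only afterwards, to show that the constant cannot be lowered:

\begin{Proposition} \label{prop:sharp}
  For both surfaces, $\sup_{X,Y} w(X,Y)=\log3$.
\end{Proposition}

From \cite{Bar23} we keep the idea of comparing two points of an envelope
by a twist, through the standard inequality \eqref{eq:twist} below. The
shape of a single norm $\|\cdot\|_Z$ is also known. McShane and Rivin
\cite{MR95b} stated that its unit ball has corners in exactly the rational
directions, and Sorrentino and Veselov \cite{SV19} deduced this from a
theorem of Bangert \cite{Ban94}. For computations with the corners and
supporting lines, see \cite{Hin20,Gas22,Ris26}. We prove what we need of
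this in Lemmas \ref{lem:rational} and \ref{lem:irrational}; our
contribution is its application to envelopes. The theorem of \cite{Bar23}
on extreme points of the unit tangent sphere is neither used nor reproved
here.

\medskip
\noindent \textbf{Organization.} Section \ref{sec:background} collects
classical facts and reduces the problem to the torus. Section
\ref{sec:support} describes supporting functionals and proves Proposition
\ref{prop:comparison}. Theorem \ref{thm:width} and Proposition
\ref{prop:sharp} are proved in Section \ref{sec:bounded-width}.

\section{Background} \label{sec:background}

\subsection{Teichm\"{u}ller Space \& the Thurston Metric}

Points of $\mc{T}(S)$ are marked complete hyperbolic structures of finite
area on $S$. A \textbf{curve} is the isotopy class of an essential simple
closed curve, and $l_\gamma(X)$ is the geodesic length of the curve
$\gamma$ on $X$. The \textbf{Thurston metric} is
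\begin{align*}
  d_{Th}(X,Y)=\log\sup_{\gamma}\frac{l_\gamma(Y)}{l_\gamma(X)}.
\end{align*}
It is an asymmetric metric \cite{Thu86}, and $d_{Th}(Z_n,Z)\to0$ if and
only if $d_{Th}(Z,Z_n)\to0$ \cite{PT07}.

\begin{Definition}
  Let $D=d_{Th}(X,Y)$. A \textbf{geodesic} from $X$ to $Y$ is a map
  $g:[0,D]\to\mc{T}(S)$ with $g(0)=X$, $g(D)=Y$ and
  $d_{Th}(g(s),g(t))=t-s$ whenever $s\le t$. Writing $\mc{G}(X,Y)$ for the
  set of these, the \textbf{width} of the envelope is
  \begin{align*}
    w(X,Y)=\sup_{g_1,g_2\in\mc{G}(X,Y)}\ \sup_{t\in[0,D]}
    d_{Th}(g_1(t),g_2(t)).
  \end{align*}
\end{Definition}

The following well-known fact lets us treat only one surface.

\begin{Fact} \label{fact:sphere}
  The spaces $\mc{T}(S_{1,1})$ and $\mc{T}(S_{0,4})$ are isometric for
  $d_{Th}$.
\end{Fact}

\begin{proof}
  For $\omega$ in the upper half-plane, let $L=\Z+\omega\Z$ and
  $P=\C\smallsetminus L$. The quotient of $P$ by the maps $z\mapsto z+m$,
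  $m\in L$, is a once-punctured torus. Its quotient by the maps
  $z\mapsto\pm z+2m$, $m\in L$, is a four-times punctured sphere. Marking
  both by the basis $(1,\omega)$ gives the usual identifications of the two
  Teichm\"{u}ller spaces with the half-plane. Both groups act conformally,
  so the hyperbolic metric of $P$ descends to that of each quotient.

  On either quotient there is one curve for each pair $\pm m$ of primitive
  vectors of $L$, namely the image of a line in $P$ parallel to $m$. This
  line closes up after translation by $m$ on the torus, and by $2m$ on the
  sphere. Straightening it to an $m$-invariant geodesic of $P$, we see that
  the curve is exactly twice as long on the sphere. Hence all length ratios
  agree.
\end{proof}

From now on, $S=S_{1,1}$.

\subsection{The Length Norm}

Let $V=H_1(S,\R)\cong\R^2$. We identify oriented curves with primitive
classes in $H_1(S,\Z)$. A nonzero vector is \textbf{rational} if it is a
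positive real multiple of such a class, and \textbf{irrational} otherwise.

\begin{Fact}[McShane--Rivin {\cite[Section 5]{MR95a}}]
  For each $Z\in\mc{T}(S)$ there is a norm $\|\cdot\|_Z$ on $V$ with
  $\|\gamma\|_Z=l_\gamma(Z)$ for every primitive class $\gamma$.
\end{Fact}

The triangle inequality here comes from resolving the crossings of two
geodesics. Since rational vectors are dense and the set of directions is
compact,
\begin{align} \label{eq:distance}
  e^{d_{Th}(X,Y)}=\max_{v\ne0}\frac{\|v\|_Y}{\|v\|_X}.
\end{align}
In particular the norm varies continuously along a geodesic $g$. Indeed, if
$t_n\to t$, then both distances between $g(t_n)$ and $g(t)$ tend to $0$, so
$\|v\|_{g(t_n)}/\|v\|_{g(t)}\to1$ uniformly in $v\neq0$.

\subsection{Twisting Co-ordinates}

A basis $\alpha,\beta$ of $H_1(S,\Z)$ gives \textbf{Fenchel-Nielsen
co-ordinates} $(l,\tau)\in\R_{>0}\times\R$ on $\mc{T}(S)$. Here $l$ is the
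length of $\alpha$, and adding $s$ to $\tau$ means cutting along $\alpha$
and regluing with a shift of signed length $s$. We use two classical
properties of these co-ordinates.

\begin{Fact}
  With a suitable origin and sign for $\tau$, which we fix from now on, the
  surface $Z=(l,\tau)$ satisfies
  \begin{align} \label{eq:cosh}
    \cosh\frac{\|\beta+n\alpha\|_Z}{2}
    =\coth\frac l2\,\cosh\frac{\tau+nl}{2}
    \qquad\text{for all } n\in\Z.
  \end{align}
  Moreover, if $Z'=(l,\tau+s)$, then
  \begin{align} \label{eq:twist}
    \|x\alpha+y\beta\|_{Z'}\le\|x\alpha+y\beta\|_Z+|sy|
    \qquad\text{for all } x,y\in\R.
  \end{align}
\end{Fact}

\begin{proof}
  Represent $\alpha,\beta$ by generators of $\pi_1(S)$, and lift their
  holonomies to matrices $A=\diag(e^{l/2},e^{-l/2})$ and $B=(b_{ij})$ in
  $SL_2(\R)$, with $\tr B>0$. The commutator goes around the cusp, so
  \begin{align*}
    -2=\tr[A,B]=2-4b_{12}b_{21}\sinh^2(l/2).
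  \end{align*}
  Hence $b_{11}b_{22}=1+b_{12}b_{21}=\coth^2(l/2)$, and we can write
  $b_{11}=e^{\tau/2}\coth(l/2)$ and $b_{22}=e^{-\tau/2}\coth(l/2)$. A shift
  by $s$ multiplies $B$ by $\diag(e^{s/2},e^{-s/2})$, so this $\tau$ is a
  twist co-ordinate. Taking the trace of $A^nB$ gives \eqref{eq:cosh}.

  If $x\alpha+y\beta$ is primitive, its geodesic on $Z$ crosses $\alpha$
  exactly $|y|$ times. After the shift, we reconnect its pieces by $|y|$
  segments of length $|s|$ along $\alpha$, obtaining a representative of
  the same curve on $Z'$. This proves \eqref{eq:twist} for primitive
  classes, and the general case follows by homogeneity and continuity.
\end{proof}

\section{Supporting Functionals} \label{sec:support}

In this section we find the functionals that support a surface at a given
vector. Recall that a linear map $\vphi:V\to\R$ \textbf{supports $Z$ at}
$\lambda\ne0$ if
\begin{align*}
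  \vphi(\lambda)=\|\lambda\|_Z
  \qquad\text{and}\qquad
  |\vphi(v)|\le\|v\|_Z \text{ for all } v\in V.
\end{align*}
Such a functional always exists, by convexity, and the condition is
unchanged when $\lambda$ is multiplied by a positive number.

\subsection{Rational Directions}

Set $c(l)=2\log\coth(l/2)>0$.

\begin{Lemma} \label{lem:rational}
  Let $Z=(l,\tau)$ in the co-ordinates of a basis $\alpha,\beta$. Then
  $\vphi$ supports $Z$ at $\alpha$ if and only if $\vphi(\alpha)=l$ and
  $|\vphi(\beta)-\tau|\le c(l)$.
\end{Lemma}

\begin{proof}
  Suppose that $\vphi(\alpha)=l$. By homogeneity, it is enough to test the
  inequality $|\vphi|\le\|\cdot\|_Z$ on the line $\beta+\R\alpha$. There it
  says that, for both signs,
  \begin{align*}
    \pm\vphi(\beta)\le\|\beta\pm r\alpha\|_Z-rl
    \qquad\text{for all } r\in\R.
  \end{align*}
  The right-hand side is non-increasing in $r$ by the triangle inequality.
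  By \eqref{eq:cosh}, it tends to $c(l)\pm\tau$ as $r\to+\infty$ through
  the integers. So the condition is $\pm\vphi(\beta)\le c(l)\pm\tau$.
\end{proof}

Thus twisting along $\alpha$ translates the set of supporting functionals
at $\alpha$. The translation is exactly the error term in \eqref{eq:twist},
and this proves Proposition \ref{prop:comparison}:

\begin{proof}[Proof of Proposition \ref{prop:comparison}]
  Complete $\alpha$ to a basis $\alpha,\beta$. By hypothesis, $Z=(l,\tau)$
  and $Z'=(l,\tau+s)$ for some $s$. For $v=x\alpha+y\beta$, put
  $\psi(v)=\vphi(v)-sy$. Then $\psi(\alpha)=l$ and
  $\psi(\beta)-\tau=\vphi(\beta)-(\tau+s)$, so $\psi$ supports $Z$ at
  $\alpha$ by Lemma \ref{lem:rational}. The required inequality is
  \eqref{eq:twist}.
\end{proof}

\subsection{Irrational Directions}

The next lemma is known \cite{MR95b,SV19}. We derive it from
\eqref{eq:cosh}, following the suggestion in \cite{MR95b} that the norm is
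exponentially close to linear between two long curves that meet once.

\begin{Lemma} \label{lem:irrational}
  If $\lambda$ is irrational, then only one functional supports $Z$ at
  $\lambda$.
\end{Lemma}

\begin{proof}
  Identify $H_1(S,\Z)$ with $\Z^2$. Up to sign and scale,
  $\lambda=(\xi,1)$ with $\xi$ irrational. A functional supporting $Z$ at
  $\lambda$ is determined by its values at the points $(x,1)$, and these
  give a supporting line at $\xi$ for the convex function
  $F(x)=\|(x,1)\|_Z$. So it suffices to show that the one-sided derivatives
  $F'_\pm(\xi)$ agree.

  Take consecutive continued fraction convergents $p/q<\xi<p'/q'$ with
  $q'\le q$ and $q$ large. Then $\alpha=(p,q)$ and $\beta=(p',q')$ form a
  basis, and
  \begin{align*}
    \frac{p'}{q'}-\xi>\frac1{q'(q+q')}\ge\frac1{2qq'}.
  \end{align*}
  Write $Z=(l,\tau)$ in this basis, and define a functional $\chi$ by
  $\chi(\alpha)=l$ and $\chi(\beta)=\tau$. By Lemma \ref{lem:rational},
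  $|\chi|\le\|\cdot\|_Z$. As $q\to\infty$, both $\alpha/q$ and $\beta/q'$
  tend to $\lambda$, so
  \begin{align*}
    \frac lq\to\|\lambda\|_Z>0
    \qquad\text{and}\qquad
    \left|\frac{\tau}{q'}-\frac lq\right|
    \le\left\|\frac{\beta}{q'}-\frac{\alpha}{q}\right\|_Z\to0.
  \end{align*}
  We may therefore assume that $\tau>0$. Let $\delta=\|\beta\|_Z-\tau\ge0$.
  By \eqref{eq:cosh},
  \begin{align*}
    \cosh\frac\delta2\,\cosh\frac\tau2\le\cosh\frac{\delta+\tau}2
    =\coth\frac l2\,\cosh\frac\tau2,
  \end{align*}
  and hence $\delta/2\le\sinh(\delta/2)\le1/\sinh(l/2)$.

  The function $f(x)=F(x)-\chi(x,1)$ is convex and non-negative, with
  $f(p/q)=0$ and $f(p'/q')=\delta/q'$. Therefore
  \begin{align*}
    0\le f'_-(\xi)\le f'_+(\xi)\le\frac{\delta/q'}{p'/q'-\xi}
    \le2q\delta\le\frac{4q}{\sinh(l/2)}.
  \end{align*}
  Since $F-f$ is affine, the last expression bounds $F'_+(\xi)-F'_-(\xi)$.
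  It tends to $0$, because $l$ grows linearly in $q$.
\end{proof}

\section{Bounded Width} \label{sec:bounded-width}

\subsection{Geodesic Envelopes}

By Fact \ref{fact:sphere}, Theorem \ref{thm:width} amounts to the
following:

\begin{Theorem*}
  Let $X,Y\in\mc{T}(S_{1,1})$ and $g_1,g_2\in\mc{G}(X,Y)$. Then
  $d_{Th}(g_1(t),g_2(t))\le\log3$ for all $t\in[0,d_{Th}(X,Y)]$.
\end{Theorem*}

\begin{proof}
  Write $D=d_{Th}(X,Y)$, $Z=g_1(t)$ and $Z'=g_2(t)$. We may assume that
  $0<t<D$. By \eqref{eq:distance}, there is a $\lambda\neq0$ with
  $\|\lambda\|_Y=e^D\|\lambda\|_X$. Choose $\vphi_Y$ supporting $Y$ at
  $\lambda$, and put $\vphi=e^{t-D}\vphi_Y$. For $i=1,2$ and all $v\in V$,
  \eqref{eq:distance} gives
  \begin{align*}
    |\vphi(v)|\le e^{t-D}\|v\|_Y\le\|v\|_{g_i(t)}
    \qquad\text{and}\qquad
    \vphi(\lambda)=e^t\|\lambda\|_X\ge\|\lambda\|_{g_i(t)}.
  \end{align*}
  So $\vphi$ supports both $Z$ and $Z'$ at $\lambda$. The same computation
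  at any other time shows that
  \begin{align} \label{eq:growth}
    \|\lambda\|_{g_i(u)}=e^u\|\lambda\|_X
    \qquad\text{for all } u\in[0,D].
  \end{align}

  \smallskip
  \noindent\textbf{$\lambda$ is rational}: Since
  $\|\lambda\|_Z=\|\lambda\|_{Z'}$, Proposition \ref{prop:comparison} gives
  a $\psi$ supporting $Z$ at $\lambda$ such that, for all $v$,
  \begin{align*}
    \|v\|_{Z'}\le\|v\|_Z+|\vphi(v)|+|\psi(v)|\le3\|v\|_Z.
  \end{align*}
  Thus $d_{Th}(Z,Z')\le\log3$.

  \smallskip
  \noindent\textbf{$\lambda$ is irrational}: Choose rational vectors
  $\lambda_n\to\lambda$. For each small $\eps>0$, \eqref{eq:growth} implies
  that
  \begin{align*}
    \|\lambda_n\|_{g_1(t-\eps)}<\|\lambda_n\|_{Z'}
    <\|\lambda_n\|_{g_1(t+\eps)}
  \end{align*}
  for all large $n$. By the intermediate value theorem, there are times
  $t_n\to t$ such that $Z_n=g_1(t_n)$ satisfies
  $\|\lambda_n\|_{Z_n}=\|\lambda_n\|_{Z'}$ for large $n$. Choose $\vphi_n$
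  supporting $Z'$ at $\lambda_n$. Proposition \ref{prop:comparison} gives
  $\psi_n$ supporting $Z_n$ at $\lambda_n$ such that, for all $v$,
  \begin{align*}
    \|v\|_{Z'}\le\|v\|_{Z_n}+|\vphi_n(v)-\psi_n(v)|.
  \end{align*}
  The norms $\|\cdot\|_{Z_n}$ converge to $\|\cdot\|_Z$. So both sequences
  of functionals are bounded, every limit point of $(\vphi_n)$ supports
  $Z'$ at $\lambda$, and every limit point of $(\psi_n)$ supports $Z$ at
  $\lambda$. By Lemma \ref{lem:irrational}, both sequences converge to
  $\vphi$. In the limit we get $\|v\|_{Z'}\le\|v\|_Z$ for all $v$, so
  $d_{Th}(Z,Z')=0$.
\end{proof}

\subsection{Optimality of the Constant}

To construct wide envelopes we need a supply of geodesics. Fix a basis
$\alpha,\beta$. We quote the following description of Thurston's stretch
paths spiralling around $\alpha$, which has played no part so far.

\begin{Fact}[{\cite[formulas (18) and (19)]{DLRT20}}] \label{fact:stretch}
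  For either sign and any starting point $(l,\tau)$, the path along which
  $l$ and $\tau\pm c(l)$ are both multiplied by $e^t$ is a geodesic.
\end{Fact}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
  Assign to $Z=(l,\tau)$ the interval
  \begin{align*}
    J(Z)=\left[\frac{\tau-c(l)}{l},\ \frac{\tau+c(l)}{l}\right].
  \end{align*}
  Since $c(l)/l$ decreases from $\infty$ to $0$, this is a bijection from
  $\mc{T}(S)$ onto the set of compact intervals of positive length. The
  paths of Fact \ref{fact:stretch} shrink the interval while fixing one of
  its endpoints. A concatenation of two such paths is again a geodesic: the
  distance between two of its points is at most the elapsed time by the
  triangle inequality, and at least the elapsed time by the growth of $l$.

  Take $l$ small, write $c=c(l)$, and let $Z=(l,0)$ and $Z'=(l,2c-1)$. The
  intervals $J(Z)$ and $J(Z')$ are distinct translates of each other, and
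  they overlap in an interval of length $1/l$. Define $X$ and $Y$ by
  \begin{align*}
    J(X)=J(Z)\cup J(Z'),\qquad J(Y)=J(Z)\cap J(Z').
  \end{align*}
  Moving the two endpoints one after the other, in either order, gives two
  geodesics from $X$ to $Y$, one through $Z$ and one through $Z'$. They
  reach these points at the same time, since $\|\alpha\|_Z=\|\alpha\|_{Z'}$.
  As $l\to0$ we have $c\to\infty$, and \eqref{eq:cosh} with $n=0$ and
  $\coth(l/2)=e^{c/2}$ gives
  \begin{align*}
    w(X,Y)\ge\log\frac{\|\beta\|_{Z'}}{\|\beta\|_Z}
    =\log\frac{3c+O(1)}{c+O(1)}\longrightarrow\log3.
  \end{align*}
  Theorem \ref{thm:width} is the matching upper bound, and Fact
  \ref{fact:sphere} transfers the result to $S_{0,4}$.
\end{proof}

\end{document}
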